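\documentstyle[12pt]{article}
\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\nn}{\nonumber\\}
\newcommand{\ep}{\epsilon}
\newcommand{\fr}[2]{{\textstyle\frac{#1}{#2}}}
\newcommand{\MS}{$\overline{\rm MS}$}

\begin{document}
\sloppy
\begin{center}
{\large\bf ALL-ORDER SMALL-$x$ DOUBLE LOGARITHMS IN THE\\[1mm]
HEAVY QUARK CORRECTIONS TO STRUCTURE FUNCTIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The leading terms $\alpha_s^k\ln^{2k-1}x$ of heavy quark production in polarized deep inelastic scattering are determined to all orders in the \MS\ scheme. We obtain the coefficient functions for any $Q^2/m^2$ and all singlet flavour matching functions. The derivation extends the infrared evolution equations to a massive quark and to $4-2\ep$ dimensions. It reproduces the $\ln^5x$ terms of the three-loop gluon-to-heavy-quark matrix elements and predicts the four-loop $\ln^7x$ terms. The corresponding $x^0$ terms of the unpolarized matching functions are summed in closed form.
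\end{abstract}

\section{Introduction}

The review by van Neerven (1996) [1] records all-order small-$x$ results for massless polarized scattering and for unpolarized heavy quark production [2], but none for polarized heavy quark production. The fixed-order calculations have since reached three loops. To our knowledge their leading logarithms have been neither explained nor extended to higher orders. This paper does both.

We consider the production of a quark $h$ of mass $m$ and charge $e_h$,
\bq
l(k_1)+{\rm hadron}(p)\rightarrow l(k_2)+h+\bar h+X ,
\eq
with $q=k_1-k_2$, $Q^2=-q^2$ and $x=Q^2/(2pq)$. There are $n_f$ light flavours. The part of the spin structure function proportional to $e_h^2$ is
\bq
g_1^h=\fr12 e_h^2\left[H_q\otimes\Delta\Sigma+H_g\otimes\Delta G\right],
\qquad \Delta\Sigma=\sum_{k=1}^{n_f}(\Delta f_k+\Delta f_{\bar k}).
\eq
The densities of the theories with $n_f+1$ and $n_f$ flavours are related by a $3\times2$ matrix $A$ of matching functions,
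\bq
(\Delta\Sigma,\Delta h,\Delta G)^T_{n_f+1}=A\otimes(\Delta\Sigma,\Delta G)^T_{n_f},
\eq
where $\Delta h$ includes the antiquark. All densities are \MS\ densities at the scale $m$. For scattering off a parton we put
\bq
s=2pq,\qquad Q_0^2=\max(Q^2,m^2),\qquad z=Q_0^2/s,\qquad L=\ln(Q_0^2/m^2).
\eq
For $Q\ge m$, and in $A$, the variable $z$ is the usual partonic scaling variable. Moments are defined by $\int_0^1dz\,z^{N-1}$, so that $\ln^j(1/z)/j!$ corresponds to $N^{-j-1}$. We use $a=\alpha_s/4\pi$ and $T_f=1/2$.

In the double logarithmic approximation $1/N$, $1/\ep$ and all logarithms of scale ratios count as one large parameter $\Lambda$, and the terms $(a\Lambda^2)^k$ are kept. Coupling and mass renormalization are then subleading. So are the $O(\ep)$ terms of numerators, and with them the choice of $\gamma_5$ scheme.

The main result is eq.~(\ref{main}), which gives $H$ and $A$ at this accuracy to all orders. Its physical input consists of the two standard factorization rules of Kirschner and Lipatov [3] and Bartels, Ermolaev and Ryskin [4], stated in section 2. Once the evolution equations are written down, every step is an exact operation on power series in $a$. Sections 2 and 3 prepare the massless ingredients, section 4 contains the result and its derivation, and section 5 compares it with exact calculations.

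\section{Splitting Functions}

The results relevant here were obtained by
\begin{itemize}
\item[1.] Polarized double logarithms with a transverse momentum cutoff: Bartels, Ermolaev, Ryskin (1996) [4]; Bl\"umlein and Vogt (1996) [5].
\item[2.] Three-loop polarized splitting functions: Moch, Vermaseren, Vogt (2014) [6].
\item[3.] Unpolarized $x^0$ double logarithms: Ermolaev and Troyan (2017) [7]; in the \MS\ scheme, Davies, Kom, Moch, Vogt (2022) [8]; for the valence sum, Minamiguchi (2026) [9].
\end{itemize}
All of them concern massless quarks. To reach the \MS\ scheme we solve the evolution equations in $4-2\ep$ dimensions, an idea used for the BFKL equation by Catani and Hautmann (1994) [10].

Let $\mu$ be a lower cutoff on the transverse momenta of all virtual partons. The double logarithms depend on $\mu$ only through the parton with the smallest transverse momentum $k_T$. This parton factorizes in one of two ways [3,4].
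\begin{itemize}
\item[(i)] It belongs to a $t$-channel quark or gluon pair. The graph is then the convolution of two on-shell amplitudes, each with cutoff $k_T$.
\item[(ii)] It is a gluon attached to two external lines, and multiplies the on-shell amplitude with cutoff $k_T$. In the colour singlet channel of odd signature only a phase survives, times the octet amplitude of even signature. In the latter channel the factor is proportional to $\ln(s/k_T^2)$.
\end{itemize}
Let $K$ and $E$ be the partial waves of these singlet and octet forward parton amplitudes ($F_0/8\pi^2$ and $F_8/8\pi^2$ in [5]). In the basis $(\Sigma,h,g)$ their Born terms and the soft gluon colour factors are
\ba
&&M=\left(\begin{array}{ccc}2C_F&0&-2n_f\\0&2C_F&-2\\4C_F&4C_F&8C_A\end{array}\right),
\qquad G_0={\rm diag}(C_F,C_F,C_A),\nn
&&M_8=\left(\begin{array}{ccc}2C_F-C_A&0&-n_f\\0&2C_F-C_A&-1\\2C_A&2C_A&4C_A\end{array}\right).
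\ea
The matrices $M$ and $M_8$ are twice those of [5]. A bar will denote a $2\times2$ quantity of the theory without $h$.

Put $\tau=\ln(\mu^2/m^2)$ and treat $h$ as massless for now. Differentiation with respect to $\tau$ sets $k_T=\mu$. In $4-2\ep$ dimensions the measure of this parton acquires the factor $\mu^{-2\ep}$, so it couples with $a_\tau=a\,e^{-\ep\tau}$. Its longitudinal integral, and hence the phase in (ii), is unchanged. We include one factor $e^{-\ep\tau}$ in the partial waves, so that an amplitude has the form $e^{\ep\tau}\int dN\,(s/\mu^2)^NK(N,\tau)$, up to the signature factor. The operator $-\partial_\tau$ at fixed $s$ then acts on $K$ as $N-\ep-\partial_\tau$. With $b=2C_A$ the rules give
\ba
(N-\ep-\partial_\tau)K&=&V+K^2,\qquad V=a_\tau M-\frac{8a_\tau}{N}\,EG_0,\label{eqK}\\
(N-\ep-\partial_\tau)E&=&a_\tau M_8+b\,a_\tau\,\partial_NE+E^2.\label{eqE}
\ea
The Born terms are the boundary values at $s=\mu^2$.

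In the massless theory $\tau$ enters only through $a_\tau$. At $\ep=0$ one recovers the equations of [4], which are solved by
\bq
K=\fr12\left[N-(N^2-4V)^{1/2}\right],\qquad
E=ab\,\partial_N\ln\left[e^{\zeta^2/4}D_{M_8/b}(\zeta)\right].\label{sol}
\eq
Here $\zeta=N/\sqrt{ab}$ and $D_\nu$ is the parabolic cylinder function.

For $\ep\ne0$ the left-hand sides multiply the coefficient of $a_\tau^k$ by $N+(k-1)\ep$. This fixes all coefficients recursively, and they are regular at $\ep=0$. For $E$ one finds $E_1=M_8/N$ and
\bq
E_2=\frac{M_8(M_8-b)}{N^2(N+\ep)},\qquad
E_3=\frac{E_2}{N+\ep}\left[\frac{M_8-b}{N}+\frac{M_8-2b}{N+2\ep}\right].
\eq
In all expansions below we set $N=1$. It is restored by $a\to a/N^2$, $\ep\to\ep/N$, $\tau\to N\tau$, with one overall factor $N$ in $K$, $E$ and the splitting functions. Define
\bq
W_1=M_8G_0,\qquad W_2=(M_8-b)W_1,\qquad W_3=(2M_8-3b)W_2 .
\eq
The coefficients of $K$ at $\ep=0$ are $K_1=M$ and
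\bq
K_2=M^2-8W_1,\quad K_3=\{M,K_2\}-8W_2,\quad K_4=\{M,K_3\}+K_2^2-8W_3 .\label{Kk}
\eq
Their dependence on $\ep$ is
\ba
&&K_2(\ep)=\frac{K_2}{1+\ep},\qquad K_3(\ep)=\frac{K_3}{(1+\ep)(1+2\ep)},\nn
&&K_4(\ep)=K_4-\ep\,(6K_4-K_2^2+8bW_2)+O(\ep^2).\label{Keps}
\ea

Now take $\ep<0$ and let $U$ solve $\partial_\tau U=KU$ with $U(-\infty)=1$. Mass factorization means $U=RZ$, where $R=1+\sum a_\tau^kR_k$ is regular at $\ep=0$ and $Z-1$ contains only poles. The latter property holds when $\partial_\tau Z=PZ$ with an $\ep$-independent matrix $P$, the \MS\ splitting function. Substitution gives $RP=KR+\ep\,a\,\partial_aR$, or
\bq
P_k-k\ep R_k(\ep)=K_k(\ep)+\sum_{j=1}^{k-1}\left[K_{k-j}(\ep)R_j(\ep)-R_j(\ep)P_{k-j}\right].\label{rec}
\eq
The right-hand side is regular by induction. Its value at $\ep=0$ is $P_k$, and the remainder fixes a regular $R_k$. The factorization therefore exists and is unique.

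From (\ref{Keps}) we get $R_1=0$, $P_2=K_2$, $P_3=K_3+\frac12[M,K_2]$ and
\bq
R_2(\ep)=\frac{K_2}{2(1+\ep)},\qquad
R_3(\ep)=\frac{(3+2\ep)K_3}{3(1+\ep)(1+2\ep)}+\frac{[M,K_2]}{6(1+\ep)} .\label{R23}
\eq
The terms linear in $\ep$ at $k=4$ then give, at $\ep=0$,
\bq
R_4=\fr32K_4-\fr18K_2^2+2bW_2+\fr7{12}[M,K_3]+\fr1{24}[M,[M,K_2]].\label{R4}
\eq

For $n$ massless flavours the singlet entries of $K_k$ have the form $K_{qq}=u_k+np_k$, $K_{qg}=nv_k$, $K_{gq}=-2C_Fv_k$, $K_{gg}=w_k$, with
\ba
u_2&=&-12C_F^2+8C_FC_A,\qquad p_2=-8C_F,\nn
v_2&=&-4C_F-8C_A,\qquad w_2=32C_A^2-8nC_F,\nn
u_3&=&-80C_F^3+96C_F^2C_A-24C_FC_A^2,\qquad p_3=-64C_F^2-48C_FC_A,\nn
v_3&=&16C_F^2-48C_FC_A-120C_A^2+32nC_F,\nn
w_3&=&448C_A^3-n(32C_F^2+192C_FC_A-16C_A^2),\nn
p_4&=&32C_F^3-704C_F^2C_A-1184C_FC_A^2+320nC_F^2,\nn
v_4&=&240C_F^3-32C_F^2C_A-864C_FC_A^2-2048C_A^3\nn
&&+\,n(320C_F^2+864C_FC_A-64C_A^2),\nn
w_4&=&8064C_A^4+n(96C_F^3-1024C_F^2C_A-4608C_FC_A^2+320C_A^3)\nn
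&&+\,320n^2C_F^2 .\label{entries}
\ea
The entry $u_4$ will not be needed. In the three-component basis $n=n_f+1$. The row $h$ is then $(p_k,u_k+p_k,v_k)$ and the row $\Sigma$ is $(u_k+n_fp_k,n_fp_k,n_fv_k)$. Barred matrices have $n=n_f$.

As a test of the $\ep$-dependence, the $\ln^4x$ coefficients $P_3/24$ for $SU(3)$ are
\ba
{\rm ps}:\ -\fr{344}{27}n,&\quad& qg:\ -\fr{151}{3}n+\fr{16}{9}n^2,\nn
gq:\ \fr{11512}{81}-\fr{128}{27}n,&\quad& gg:\ 504-\fr{766}{27}n .
\ea
All four agree with [6]. The off-diagonal entries require the commutator in $P_3$.

\section{Coefficient Functions}

The massless polarized coefficient functions were calculated by
\begin{itemize}
\item[1.] Two loops: Zijlstra and van Neerven (1994) [11].
\item[2.] Three loops: Bl\"umlein, Marquard, Schneider, Sch\"onwald (2022) [12]. The non-singlet part coincides with that of $F_3$, without the $d^{abc}d_{abc}$ terms, given by Moch, Vermaseren, Vogt (2008) [13].
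\end{itemize}
Let the row vector $T$ be the photon-parton amplitude, with Born term the unit vector $e$ of the flavour to which the photon couples. The photon has no colour, so only rule (i) contributes [4].

For $\mu>Q$ the amplitude does not depend on $Q$. Its partial wave $C$, conjugate to $s/\mu^2$, obeys
\bq
(N-\partial_\tau)C=Ne+CK .
\eq
Hence $C$ is regular at $\ep=0$, where it equals $Ne\,(N-K)^{-1}$.

For $\mu<Q$ we take moments in $x$ at fixed $Q$. Then
\bq
-\partial_\tau T=TK,\label{eqT}
\eq
with $T=C$ at $\mu=Q$. For $\ep<0$ the cutoff can be removed. This gives the dimensionally regularized structure function $CU=CRZ$, and the \MS\ coefficient function is $c=CR$.

In the non-singlet case all matrices are numbers, and $c_2=M^2+\frac32K_2$, $c_3=M^3+\frac{13}2MK_2-16W_2$. In $x$-space these are
\bq
\left(\fr73C_F^2-2C_FC_A\right)\ln^3x,\qquad
\left(\fr{53}{30}C_F^3-\fr{29}{15}C_F^2C_A+\fr25C_FC_A^2\right)\ln^5x ,
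\eq
in agreement with eqs.~(3.17) and (3.20) of [13].

\section{Heavy Quark Coefficient Functions}

The polarized heavy quark corrections were calculated by
\begin{itemize}
\item[1.] Order $\alpha_s^2$ for $Q^2\gg m^2$: Buza, Matiounine, Smith, van Neerven (1997) [14]; Bierenbaum et al.\ (2023) [15].
\item[2.] Order $\alpha_s^2$ for all $Q^2/m^2$: Hekhorn and Stratmann (2018) [16].
\item[3.] Order $\alpha_s^3$ for the matching functions and for $Q^2\gg m^2$: Ablinger et al.\ (2019--2026) [17--21].
\end{itemize}
Let $J$ be the $3\times2$ matrix that embeds $(\Sigma,g)$ in $(\Sigma,h,g)$, and let $e=(0,1,0)$. We shall show that to all orders in the double logarithmic approximation
\bq
\fbox{$\displaystyle (H_q,H_g)=e\,\frac{N}{N-K}\,\exp(KL)\,J\,Y\bar R,
\qquad A=R^{-1}J\,Y\bar R .$}\label{main}
\eq
All factors are taken at $\ep=0$. The matrix $K$ is given by (\ref{sol}), $R$ and $\bar R$ by (\ref{rec}), and the threshold matrix $Y$ by (\ref{eqX}) below.

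\subsection{Evolution through the mass threshold}

A heavy $t$-channel line has the denominator $k_T^2+m^2$ and produces a logarithm only for $k_T>m$. A heavy quark emitted into the $s$-channel is adjacent to such a line. Its transverse momentum is that of the harder adjacent line and so exceeds $m$ as well. The mass therefore acts only as a cutoff on the heavy $t$-channel lines. This remains true for $\ep\neq0$, since
\[
\int_0^\infty \frac{dk_T^2\,(k_T^2)^{-\ep}}{k_T^2+m^2}=\frac{m^{-2\ep}}{\ep}\left[1+O(\ep^2)\right].
\]

For $\mu>m$ all amplitudes are thus those of $n_f+1$ massless flavours. For $\mu<m$ and light external partons, the softest pair in (i) is light, and the gluon in (ii) is attached to light lines. The light-parton amplitudes $\hat K$ and $\hat E$ at $\tau<0$ consequently obey (\ref{eqK}) and (\ref{eqE}) with $\bar M$, $\bar M_8$, $\bar G_0$. Their initial values are
\bq
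\hat K(0)=J^TK(0)J,\qquad \hat E(0)=J^TE(0)J .
\eq
A similar two-stage evolution was used for electroweak Sudakov logarithms in [22].

The kernel $\hat K$ differs from $\bar K$ because it still contains heavy quarks with $k_T>m$. The differences $\delta K=\hat K-\bar K$ and $\delta E=\hat E-\bar E$ satisfy
\ba
(N-\ep-\partial_\tau)\delta E&=&b\,a_\tau\partial_N\delta E+\{\bar E,\delta E\}+\delta E^2,\nn
(N-\ep-\partial_\tau)\delta K&=&-8a_\tau\,\delta E\,\bar G_0/N+\{\bar K,\delta K\}+\delta K^2 .\label{eqd}
\ea
At each order in $a$ the right-hand sides contain only lower orders, and the homogeneous solution is $e^{(N-\ep)\tau}$. Take $N>0$ and $|\ep|$ small. By induction every coefficient is analytic in $\ep$ and vanishes faster than $e^{N\tau/2}$ as $\tau\to-\infty$.

Define
\bq
\partial_\tau X=[\bar K,X]+\delta K\,X,\qquad X(-\infty)=1,\qquad Y=X(0).\label{eqX}
\eq
Each order of $Y$ is a convergent integral, so $Y$ is regular at $\ep=0$. The product $\hat U=X\bar U$ solves $\partial_\tau\hat U=\hat K\hat U$ with $\hat U(-\infty)=1$.

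The photon amplitude is independent of $Q$ and $m$ for $\mu>Q_0$, so it equals $C$ at $\mu=Q_0$, that is at $\tau=L$. For smaller $\mu$ we take moments in $z$. Then (\ref{eqT}) holds with the kernel $K$ for $0<\tau<L$ and with $\hat K$ for $\tau<0$. This also covers $Q<m$, since the photon couples to $h$ and a scale $Q<m$ produces no logarithm. Removing the cutoff gives
\bq
T=C(L)\,U(L)\,U(0)^{-1}J\,Y\,\bar R(0)\,\bar Z(0).\label{Tfull}
\eq
The factor $\bar Z(0)$ contains the collinear poles of the light partons and is absorbed in their densities. All other factors are regular, and $U(L)U(0)^{-1}\to\exp(KL)$ as $\ep\to0$. This is the first formula in (\ref{main}).

For $Q\gg m$ the matching functions are defined by $H=c\,\exp(PL)A$, for a probe coupled to any of the three partons [23]. At $\ep=0$ we have $RP=KR$, so that $c\,\exp(PL)=C\exp(KL)R$. Comparison with the first formula gives the second one.

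Since $KL$ is of order $aL/N$, every factor $L$ replaces one factor $\ln(1/z)$. Hence the coefficient of $a^k\ln^{2k-1}(1/z)$ in $H$ is the same for all fixed $Q^2/m^2$, including photoproduction.

\subsection{The threshold matrix}

At $\ep=0$ eq.~(\ref{eqE}) becomes an ordinary differential equation along the lines of constant $N-ab\tau$. It gives $\hat E(N,\tau)=ab\,\psi'(N)\psi(N)^{-1}$, where
\bq
(ab)^2\psi''-abN\psi'+a\bar M_8\psi=0
\eq
and $ab\,\psi'\psi^{-1}=J^TEJ$ at the point $N-ab\tau$. Thus $\hat E$ is again expressed by parabolic cylinder functions.

Next put $\phi=X\exp(\bar K\tau)$, so that $\partial_\tau\phi=\hat K\phi$. Eq.~(\ref{eqK}) turns into the linear equation
\bq
\partial_\tau^2\phi-N\partial_\tau\phi+\left[\bar K(N-\bar K)+\delta V\right]\phi=0,
\qquad \delta V=-8a\,\delta E\,\bar G_0/N .
\eq
The combination $\chi=\partial_\tau\phi-(N-\bar K)\phi$ obeys $\partial_\tau\chi=\bar K\chi-\delta V\phi$. Moreover $\exp(-\bar K\tau)\chi\to2\bar K-N$ as $\tau\to-\infty$. Integration up to $\tau=0$ yields
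\bq
(N-\bar K-J^TKJ)\,Y=N-2\bar K+I,\qquad
I=\int_{-\infty}^0d\tau\,e^{-\bar K\tau}\,\delta V\,X\,e^{\bar K\tau}.\label{eqY}
\eq
The term $I$ starts at order $a^3$.

\subsection{Unpolarized matching functions}

The same rules apply to the $x^0$ terms in the unpolarized case, which accompany the $1/x$ terms of [2]. The signature is even, so the octet term is absent and $V=a_\tau M$. Here $M$ is the residue of the one-loop splitting functions at $N=0$. Its entries are $M_{\Sigma\Sigma}=M_{hh}=2C_F$, $M_{\Sigma g}=2n_f$, $M_{hg}=2$, $M_{g\Sigma}=M_{gh}=-4C_F$ and $M_{gg}=-4C_A$.

Now $I=0$, and $K$, $P$ and $R$ are functions of the single matrix $M$. The terms linear in $\ep$ in (\ref{eqK}) and (\ref{rec}) give
\bq
a\,\partial_a\ln R=-\partial_\ep K=K^2(N-2K)^{-2}.
\eq
With $S=(1-4aM/N^2)^{1/2}$ we have $K=N(1-S)/2$ and $R=\frac12(1+S)S^{-1/2}$. Eqs.~(\ref{main}) and (\ref{eqY}) then give the closed form
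\bq
A^{\rm unpol}=\frac{2S^{1/2}}{1+S}\;J\,\left(\bar S+J^TSJ\right)^{-1}\bar S^{1/2}(1+\bar S).\label{unpol}
\eq

\subsection{Polarized results up to four loops}

Let $\Pi={\rm diag}(0,1)$ and $\delta_k=J^TK_kJ-\bar K_k$, so that $\delta_2=-8C_F\Pi$. With $\Delta=-2C_A\Pi$, eq.~(\ref{eqd}) gives $\delta E_2=\Delta e^\tau$ and
\bq
\delta E_3=e^\tau\left[(2-\tau)\{\bar M_8,\Delta\}+\left(4C_F-12C_A+3b\tau-\fr12b\tau^2\right)\Delta\right].
\eq
The integral in (\ref{eqY}) has the coefficients
\bq
I_3=16C_A^2\Pi,\qquad
I_4=16C_A^2\left(\begin{array}{cc}0&-5n_f\\2C_F&4C_F+4C_A\end{array}\right).
\eq
It follows that $Y_1=0$, $Y_2=\delta_2$ and
\bq
Y_3=\delta_3+I_3+2\bar M\delta_2,\qquad
Y_4=\delta_4+I_4+2\bar MY_3+(2\bar K_2+\delta_2)\delta_2 .\label{Yk}
\eq

It remains to insert (\ref{R23})--(\ref{entries}) and (\ref{Yk}) into (\ref{main}). We denote the coefficient of $a^k\ln^{2k-1}(1/z)/(2k-1)!$ by a superscript $(k)$. For the coefficient functions,
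\ba
H_g^{(1)}&=&-2,\qquad H_g^{(2)}=-8C_F-24C_A,\qquad H_q^{(2)}=-16C_F,\nn
H_g^{(3)}&=&24C_F^2-144C_FC_A-408C_A^2+(96+88n_f)C_F,\nn
H_q^{(3)}&=&-168C_F^2-192C_FC_A,\nn
H_g^{(4)}&=&544C_F^3-160C_F^2C_A-2656C_FC_A^2-8000C_A^3+1024(1+n_f)C_F^2\nn
&&+\,(3392+3104n_f)C_FC_A-(160+128n_f)C_A^2,\nn
H_q^{(4)}&=&\fr{256}3C_F^3-\fr{8608}3C_F^2C_A-4224C_FC_A^2+(1024+1088n_f)C_F^2 .\label{Hres}
\ea
The non-vanishing entries of the matching matrix up to three loops are
\ba
A_{hg}^{(2)}&=&2C_F+4C_A,\qquad A_{h\Sigma}^{(2)}=4C_F,\qquad A_{gg}^{(2)}=-4C_F,\nn
A_{hg}^{(3)}&=&-\fr{32}3C_F^2+\fr{128}3C_FC_A+120C_A^2-32(1+n_f)C_F,\nn
A_{h\Sigma}^{(3)}&=&64C_F^2+48C_FC_A,\nn
A_{\Sigma g}^{(3)}&=&32n_fC_F,\qquad A_{gg}^{(3)}=16C_A^2-128C_FC_A .
\ea
At four loops we obtain
\ba
A_{hg}^{(4)}&=&-\fr{794}3C_F^3+\fr{232}3C_F^2C_A+\fr{3656}3C_FC_A^2+\fr{9020}3C_A^3\nn
&&-\,(1+n_f)\left(472C_F^2+\fr{3896}3C_FC_A-\fr{344}3C_A^2\right),\nn
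A_{h\Sigma}^{(4)}&=&-\fr{44}3C_F^3+\fr{3056}3C_F^2C_A+1768C_FC_A^2-(456+472n_f)C_F^2,\nn
A_{gg}^{(4)}&=&-\fr{148}3C_F^3-\fr{176}3C_F^2C_A-3440C_FC_A^2+424C_A^3+(352n_f-104)C_F^2,\nn
A_{g\Sigma}^{(4)}&=&256C_F^3-\fr{976}3C_F^2C_A+\fr{16}3C_FC_A^2,\nn
A_{\Sigma g}^{(4)}&=&n_f\left(296C_F^2+\fr{2920}3C_FC_A-\fr{472}3C_A^2\right),\nn
A_{\Sigma\Sigma}^{(4)}&=&120n_fC_F^2 .\label{Ares}
\ea

\section{Phenomenology at low $x$}

The published three-loop expansions refer to the constant part $a^{(3)}_{ij}$ of the unrenormalized operator matrix element. A bare operator places no upper limit on $k_T$. In (\ref{Tfull}) this removes $C$ and replaces $U(L)$ by 1, since scaleless integrals vanish. The unrenormalized matrix element is therefore $U(0)^{-1}JY\bar U(0)$.

We expand this product using (\ref{Keps}) and $Y_2(\ep)=\delta_2/(1-\ep^2)$, which follows from (\ref{eqd}) and (\ref{eqX}). The $a^3\ep^0$ term is
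\ba
a^{(3)}&=&\left(\fr16K_2M+\fr13MK_2-K_3\right)J-\fr12\left(K_2J\bar M+MJ\bar K_2\right)\nn
&&+\,J\left(\bar K_3+\fr13\bar K_2\bar M+\fr16\bar M\bar K_2+Y_3\right).\label{a3}
\ea
The coefficient of $\ln^5x$ is $-a^{(3)}/120$. For the gluon-to-heavy-quark entry it equals
\ba
{\rm polarized:}&&\fr{11}{90}C_F^2-\fr{19}{45}C_FC_A-\fr{19}{15}C_A^2+\fr15C_F+\fr13n_fC_F=-\fr{1021}{81}+\fr49n_f,\nn
{\rm unpolarized:}&&\fr1{10}C_F^2-\fr4{15}C_FC_A+\fr23C_A^2-\fr15C_F-\fr13n_fC_F=\fr{218}{45}-\fr49n_f .
\ea
The complete three-loop calculation, eqs.~(4.6) and (4.4) of [20], gives
\[
-12.60493827+0.4444444444\,n_f\qquad{\rm and}\qquad4.844444444-0.444444444\,n_f .
\]
These agree with our values to all quoted digits, and no parameter has been adjusted. The $n_f$-independent terms are given only numerically in [20].

The other polarized entries of (\ref{a3}) compare as follows.
\begin{itemize}
\item[1.] For the pure singlet entry we find $-\frac2{15}C_FT_f(9C_F+8C_A)\ln^5x$. Eq.~(3.43) in the arXiv version of [17] has the same two coefficients with the opposite common sign. The $n_fS_1^3$ term of its eq.~(3.4) is also opposite in sign to the unpolarized result [24], although the two should coincide at large $N$. This points to an overall sign in that formula.
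\item[2.] For the $\Sigma g$ entry we find $-\frac43C_FT_f^2n_f\ln^5x$, whereas the text of [19] mentions the coefficient $+\frac83$. We cannot account for that number. The term is a single ladder $g\to h\to g\to q$ with momentum fractions $z_i$ and the region $k_1^2>m^2$, $k_2^2>z_2k_1^2$, $k_3^2>z_3k_2^2$. Direct integration gives $16n_fC_F/[6\ep^3N(N-\ep)(N-2\ep)]$, whose constant term confirms our value. With the heavy quark in the last position the denominators become $N+\ep$ and $N+2\ep$. This gives the coefficient $+\frac43$ of the $hg$ entry, as found in [19,20].
\item[3.] For the $gg$ entry we find $T_f(\frac2{15}C_F^2+\frac{12}5C_FC_A-\frac4{15}C_A^2)\ln^5x$. We have not compared this with the exact expression in [18].
\end{itemize}

The four-loop terms rely on the rules of [4] at that order. The dipole evolution solved by Borden and Kovchegov (2023) [25] agrees with [4] for the large-$N_c$ gluon anomalous dimension through three loops. At four loops it gives 496 in place of 504, in units of $(\alpha_sN_c/2\pi)^4/N^7$. Eqs.~(\ref{Hres}) and (\ref{Ares}) correspond to 504.

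The table lists the coefficients of $a^k\ln^{2k-1}(1/z)$ for charm, with $SU(3)$ and $n_f=3$.

\begin{center}
\begin{tabular}{||l||r|r|r||}
\hline\hline
&$k=2$&$k=3$&$k=4$\\
\hline\hline
$H_g$&$-13.778$&$-31.044$&$-38.539$\\
$H_q$&$-3.556$&$-8.889$&$-11.541$\\
\hline
$A_{hg}$&$2.444$&$8.842$&$14.996$\\
$A_{h\Sigma}$&$0.889$&$2.548$&$4.620$\\
$A_{gg}$&$-0.889$&$-3.067$&$-5.669$\\
$A_{g\Sigma}$&$0$&$0$&$-0.211$\\
$A_{\Sigma g}$&$0$&$1.067$&$1.788$\\
$A_{\Sigma\Sigma}$&$0$&$0$&$0.127$\\
\hline\hline
\end{tabular}
\end{center}

\noindent
The warning of [1] against using leading small-$x$ terms as numerical approximations applies here too. In the polarized three-loop result of [20] with $n_f=3$, the $\ln^5x$ term exceeds the $\ln^4x$ term only for $x<2\cdot10^{-5}$. What (\ref{main}) and (\ref{unpol}) provide is the highest logarithm at every order, and in the polarized case the full double logarithmic dependence on $Q^2/m^2$. They constrain the three-loop coefficient functions at $Q^2\sim m^2$ and every four-loop singlet matching function, for which exact results are not yet available.

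\end{document}
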